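\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\upshape}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

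\title{The complete intersection theorem for mixed alphabets and unequal biases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The diametric theorem of Ahlswede--Khachatrian determines the largest sets of words in which any two words agree in at least $t$ positions, provided that all positions use the same alphabet. For alphabets of different sizes, the answer was known only in special cases.

We solve this problem for all alphabet sizes and all $t \geq 2$, and find all extremal sets. More generally, for every product measure whose biases are at most $1/2$, the $t$-intersecting families of maximum measure are Frankl families, and the constant $1/2$ is best possible. The proof compares a maximum family with its mutations at hinges. To make this comparison sharp for unequal biases, we first raise the biases of the coordinates that the expected optimum ignores, and then apply an inequality for weighted random sets of a fixed size.
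\end{abstract}

\section{Introduction}

A family of sets is {\em $t$-intersecting} if any two of its members, not necessarily distinct, share at least $t$ elements. A set of words in $[m_1] \times \dots \times [m_n]$ is {\em $t$-intersecting} if any two of its words agree in at least $t$ positions. In the language of coding theory, it is an anticode of diameter at most $n - t$ in a mixed Hamming space.

In 1966, Kleitman \cite{Kle66} found the largest $t$-intersecting sets of binary words, which have the same size as the largest $t$-intersecting families of sets found by Katona \cite{Kat64}. In 1980, Frankl--F\"uredi \cite{FF80} conjectured the answer for $m_1 = \dots = m_n$. Their conjecture was proved by Ahlswede--Khachatrian \cite{AK98} and by Frankl--Tokushige \cite{FT99}. Much less is known for mixed alphabets. For $m_1 \leq \dots \leq m_n$ and $t = 1$, the maximum is $m_2 \cdots m_n$, see \cite{Ber74, PT15}. For general $t$, Pach--Tardos \cite{PT15} showed that fixing $t$ positions is optimal when the alphabets are large, for instance when $m_1 > t + 1$. They also conjectured, and proved in further cases, that Hamming balls solve the corresponding problem for pairs of families. As they point out, the two balls often have different radii, and then the problem for pairs does not decide the problem for one family.

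In 1986, Fishburn--Frankl--Freed--Lagarias--Odlyzko \cite{FFFLO86} considered intersecting families under the product measure
\[
  \mu_{\bp}(\cA) := \sum_{A \in \cA} \prod_{a \in A} p_a \prod_{a \in [n] \setminus A} (1 - p_a), \qquad p_1 \geq \dots \geq p_n.
\]
The problem for words reduces to the biases $p_a = 1/m_a$. The case $t = 1$ was studied further in \cite{STT17, Tok22}. For equal biases, the maximum measure of a $t$-intersecting family is known for all $t$, see \cite{AK98, BE00, Fil17}. For unequal biases, the strongest result we know of is the recent theorem of Wu--Feng \cite{WF26}: the maximum is $p_1 \cdots p_t$ if $p_{t + 2} \leq \frac{1}{t + 1}$.

In this paper, we determine the maximum whenever $p_1 \leq \frac12$, which covers all alphabet sizes. The extremal structures are the {\em Frankl families}
\[
  \cF_r := \{ A \subseteq [n] : |[t + 2r] \setminus A| \leq r \}, \qquad t + 2r \leq n.
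\]
The optimal value of $r$ is described by the following definition.

\begin{definition} \label{def:critical}
Let $y_a := (1 - p_a)/p_a$, let $e_k(\ell)$ be the $k$-th elementary symmetric polynomial of $y_1, \dots, y_\ell$, and let
\[
  \sigma_i := \frac{e_{i + 1}(t + 2i)}{e_i(t + 2i)} \qquad \text{for } t + 2i \leq n.
\]
The {\em critical index} of $\bp$ is the least integer $r \geq 0$ such that either $t + 2r + 2 > n$ or
\begin{equation} \label{eq:critical}
  \sigma_r \leq y_{t + 2r + 1} \, y_{t + 2r + 2}.
\end{equation}
We say that $\bp$ has a {\em tie} if $t + 2r + 2 \leq n$ and \eqref{eq:critical} is an equality for this $r$.
\end{definition}

\begin{theorem} \label{thm:main}
Let $n \geq t \geq 2$ and $\frac12 \geq p_1 \geq \dots \geq p_n > 0$, and let $r$ be the critical index of $\bp$. Then every $t$-intersecting family $\cA \subseteq 2^{[n]}$ satisfies
\[
  \mu_{\bp}(\cA) \leq \mu_{\bp}(\cF_r).
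\]
Equality holds if and only if, up to a permutation of $[n]$ that preserves $\bp$, either $\cA = \cF_r$, or $\bp$ has a tie and $\cA = \cF_{r + 1}$.
\end{theorem}

The counterpart of $\cF_r$ for words is the set $\cB_r$ of all words that have at most $r$ entries different from $1$ among the first $t + 2r$ positions.

\begin{theorem} \label{thm:words}
Let $n \geq t \geq 2$ and $2 \leq m_1 \leq \dots \leq m_n$. Let $p_a := 1/m_a$, so that $y_a = m_a - 1$, and let $r$ be the critical index of $\bp$. Then every $t$-intersecting set $\cC \subseteq [m_1] \times \dots \times [m_n]$ satisfies
\[
  |\cC| \leq |\cB_r| = \sum_{k = 0}^{r} e_k(t + 2r) \prod_{a = t + 2r + 1}^{n} m_a.
\]
Equality holds if and only if, up to permuting the symbols in each position and permuting positions with equal alphabets, either $\cC = \cB_r$, or $\bp$ has a tie and $\cC = \cB_{r + 1}$.
\end{theorem}

The constant $\frac12$ in Theorem~\ref{thm:main} cannot be increased, see Example~\ref{ex:sharp}. Section~\ref{sec:examples} contains consequences of the two theorems, Section~\ref{sec:ideas} outlines the argument, and the proofs are completed in Section~\ref{sec:proof}.

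\subsection{Applications and examples} \label{sec:examples}

We first compare our theorems with the known cases, and then give two examples of behavior that does not occur for equal biases.

\begin{example}
Let $p_1 = \dots = p_n = p$. Then \eqref{eq:critical} reads $p \leq \frac{r + 1}{t + 2r + 1}$. Thus Theorem~\ref{thm:main} contains the weighted complete intersection theorem for $p \leq \frac12$, and Theorem~\ref{thm:words} contains the theorems of \cite{AK98, FT99, Kle66} for $t \geq 2$. None of these results is used in our proof.
\end{example}

\begin{example} \label{ex:star}
Let $n \geq t + 2$. By Theorem~\ref{thm:words}, fixing $t$ positions is optimal if and only if
\[
  (m_1 - 1) + \dots + (m_t - 1) \leq (m_{t + 1} - 1)(m_{t + 2} - 1).
\]
If the first $t$ alphabets are binary and the others have size $m$, this says that $m \geq \sqrt{t} + 1$, whereas \cite{WF26} requires $m \geq t + 1$.
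\end{example}

The theorem of Wu--Feng allows the first $t + 1$ biases to exceed $\frac12$. The sufficiency of the criterion in Example~\ref{ex:star} extends to this situation.

\begin{corollary} \label{cor:star}
Let $t \geq 2$, $n \geq t + 2$ and $1 > p_1 \geq \dots \geq p_n > 0$ with $p_{t + 2} \leq \frac12$. Let $z_a := \max\{y_a, 1\}$. If $z_1 + \dots + z_t \leq z_{t + 1} z_{t + 2}$, then $\mu_{\bp}(\cA) \leq p_1 \cdots p_t$ for every $t$-intersecting family $\cA \subseteq 2^{[n]}$.
\end{corollary}

If $p_{t + 2} \leq \frac{1}{t + 1}$, then $z_{t + 2} \geq t$ and the hypothesis holds. Hence Corollary~\ref{cor:star} contains the bound of \cite{WF26} for $t \geq 2$.

\begin{example}
Let $n = 8$ and $t = 4$, with $b$ binary and $8 - b$ ternary positions. Theorem~\ref{thm:words} gives the following values.
\[
\begin{array}{c|ccccccccc}
  b & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
  \text{critical index} & 2 & 2 & 2 & 1 & 0 & 1 & 1 & 2 & 2 \\
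  \max |\cC| & 129 & 114 & 100 & 90 & 81 & 72 & 63 & 45 & 37
\end{array}
\]
There is a tie for $b = 4$. In particular, the critical index is not monotone in the alphabet sizes.
\end{example}

\begin{example} \label{ex:sharp}
Fix $t \geq 2$ and $0 < \eta < 1$. Let $r$ be large, let $n := t + 2r + 1$, and let $b \in \{r, r + 1\}$ be odd. Let $y_a := \eta$ for the last $b$ coordinates and $y_a := \eta^2$ for the others. Then $p_1 = 1/(1 + \eta^2)$ can be arbitrarily close to $\frac12$. By \eqref{eq:ratio} and \eqref{eq:difference} below, $\cF_r$ has the largest measure among the Frankl families and their permuted copies.

The complements of the members of $\cF_r$ are the sets of size at most $r$ and the $(r + 1)$-sets containing $n$. The latter carry a fraction $\eta/(\eta + \sigma_r) \leq 1/(1 + \eta)$ of the weight of all $(r + 1)$-sets, where $R$ has weight $\prod_{a \in R} y_a$. Replace them by the $(r + 1)$-sets that contain more than half of the last $b$ coordinates. Any two of these meet, so the new family is $t$-intersecting.

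The weight of the $(r + 1)$-sets with $j$ of the last $b$ coordinates is proportional to $w_j := \binom{b}{j} \binom{n - b}{r + 1 - j} \eta^{-j}$. For large $r$, we have $w_{j + 1} \geq \eta^{-1/2} w_j$ for all $j \leq r/2 + \sqrt{r}$. Hence the fraction carried by the new sets tends to $1$, and no Frankl family is optimal.
\end{example}

\subsection{Main ideas} \label{sec:ideas}

Our starting point is the work of Xiang--Zhang \cite{XZ26} on cross-intersecting families, which develops the generating set method of Ahlswede--Khachatrian \cite{AK97}. They find a {\em hinge}, that is, two generating sets that cover the support and meet in a single point. A hinge yields two opposite local changes, called {\em mutations}, and an optimum cannot gain from either of them. We apply this principle to a single $t$-intersecting family, with hinges that meet in $t$ points.

We use two kinds of mutations. Outer mutations act at the last relevant coordinate. They go back to \cite{AK97}, and Wu--Feng \cite{WF26} used them for unequal biases. Inner mutations act at the first coordinate where the family fails to be symmetric. They are the pushing-pulling steps of Ahlswede--Khachatrian \cite{AK99}. For equal biases, Filmus \cite{Fil17} combined the two kinds: the first bounds the number of relevant coordinates from above, the second bounds the number of symmetric coordinates from below, and the two bounds match.

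For unequal biases, these bounds do not match. If $y_1 = \dots = y_t = 1$ and all other $y_a$ equal $\sqrt{t}$, then $\cF_0$ is optimal, but the usual averaging over outer mutations allows about $t + 2\sqrt{t}$ relevant coordinates. We close this gap with two new steps.

The first step is {\em saturation}. We add coordinates and raise the biases outside $[t + 2r]$ for as long as \eqref{eq:critical} and the order of the biases permit. This does not change the measure of $\cF_r$, and it can only help its competitors. Afterwards, all coordinates beyond $t + 2r + 1$ have the same bias, and inner mutations are strong enough to make a maximum family almost symmetric on $[t + 2r + 1]$, unless it is already $\cF_r$.

The second step feeds this symmetry into the outer mutations. Instead of averaging uniformly over all coordinates, we balance the single coordinate $t + 2r + 1$ against the coordinates that follow it. Lemma~\ref{lem:balance} shows that one of the resulting mutations increases the measure whenever there are more than $t + 2r + 2$ relevant coordinates.

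The inequalities are proved in Section~\ref{sec:random}, mutations are studied in Section~\ref{sec:mutations}, and saturated biases in Section~\ref{sec:saturated}.

\subsection*{Notation}

We write $[a, b]$ for the set of integers from $a$ to $b$, and $[b] := [1, b]$. From now on, $t \geq 2$ and, unless we say otherwise, $1 \leq y_1 \leq \dots \leq y_n$. We abbreviate $\mu_{\bp}$ to $\mu$. The elements of $S \setminus A$ are the {\em gaps} of $A$ in $S$. Let $y^R := \prod_{a \in R} y_a$ and $P_\ell := p_1 \cdots p_\ell$. The sets whose set of gaps in $[\ell]$ is $R$ have total measure $P_\ell \, y^R$. Finally, let
\[
  \beta(x) := \frac{t + x}{1 + x} \qquad \text{for real } x \geq 0.
\]
This function is larger than $1$, strictly decreasing and strictly log-convex.

\section{Weighted random sets of a fixed size} \label{sec:random}

This section contains the numerical part of the proof. Its main result is Lemma~\ref{lem:balance}, which is used both to compare consecutive Frankl families and to find a profitable mutation.

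We begin with two formulas that hold for all positive $y_1 \leq \dots \leq y_n$. Since $(i + 1) e_{i + 1}(\ell) = \sum_{R} y^R \sum_{a \in [\ell] \setminus R} y_a$, where $R$ runs over the $i$-subsets of $[\ell]$, we have
\begin{equation} \label{eq:ratio}
  y_1 \frac{\ell - i}{i + 1} \leq \frac{e_{i + 1}(\ell)}{e_i(\ell)} \leq y_\ell \frac{\ell - i}{i + 1},
  \quad \text{and hence} \quad
  y_1 \beta(i) \leq \sigma_i \leq y_{t + 2i} \beta(i).
\end{equation}
Now let $\ell := t + 2i \leq n - 2$. The members of $\cF_{i + 1} \setminus \cF_i$ have $i + 1$ gaps in $[\ell]$ and contain $\ell + 1$ and $\ell + 2$. The members of $\cF_i \setminus \cF_{i + 1}$ have $i$ gaps in $[\ell]$ and contain neither. Therefore
\begin{equation} \label{eq:difference}
  \mu(\cF_{i + 1}) - \mu(\cF_i) = P_{\ell + 2} \, e_i(\ell) \, (\sigma_i - y_{\ell + 1} y_{\ell + 2}).
\end{equation}

For $L \geq 2$ and $k \in [0, L]$, choose a random $k$-subset $R$ of $[L]$ with probability proportional to $y^R$, and let $\pi_L(k) := \PP(L \in R)$. The following lemma gives linear lower bounds for $\pi_L$ on both sides of any point.

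\begin{lemma} \label{lem:chords}
The ratio $\pi_L(k)/k$ is nonincreasing on $[1, L]$. The ratio $(1 - \pi_L(k))/(L - k)$ is nonincreasing on $[0, L - 1]$, and it is strictly decreasing if $y_1 < y_L$.
\end{lemma}

\begin{proof}
Fix $a < L$, and let $f_k$ be the $k$-th elementary symmetric polynomial of the $y_b$ with $b \in [L - 1] \setminus \{a\}$, where $f_{-1} = f_{L - 1} = 0$. By Newton's inequalities, $f_{k - 1}/f_k$ increases strictly from $0$ to $\infty$ as $k$ runs through $[0, L - 1]$. Hence
\[
  \varphi_a(k) := \frac{f_k + y_L f_{k - 1}}{f_k + y_a f_{k - 1}}
\]
is nondecreasing on $[0, L - 1]$, and strictly increasing if $y_a < y_L$. For the random $k$-set $R$,
\[
  \frac{\PP(a \in R)}{\PP(L \in R)} = \frac{y_a}{y_L} \varphi_a(k - 1) \quad (k \geq 1),
  \qquad
  \frac{\PP(a \notin R)}{\PP(L \notin R)} = \varphi_a(k) \quad (k < L).
\]
Summing over $a$, we obtain
\[
  \frac{k}{\pi_L(k)} = 1 + \sum_{a < L} \frac{y_a}{y_L} \varphi_a(k - 1),
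  \qquad
  \frac{L - k}{1 - \pi_L(k)} = 1 + \sum_{a < L} \varphi_a(k),
\]
and both statements follow.
\end{proof}

In the next lemma, $K$ and $J$ should be thought of as the numbers of elements of a random set in $[L]$ and in a further block of $2g$ coordinates.

\begin{lemma} \label{lem:balance}
Let $i \geq 0$, $L := t + 2i + 1$ and $\rho := i + 1$. Suppose that $\lambda \geq y_L$ and $\sigma_i \leq y_L \lambda$, and let $p := 1/(1 + \lambda)$. Let $g \geq 1$ be an integer, and let $K \in [0, L]$ and $J \in [0, 2g]$ be random integers with
\[
  K + J = \rho + g \quad \text{and} \quad \PP(\rho \leq K < L) > 0.
\]
Then $\EE \, \pi_L(K) > p$ or $\EE J > 2pg$.
\end{lemma}

\begin{proof}
Write $\pi := \pi_L$ and $q := 1 - p = \lambda p$. We have $\pi(\rho) = y_L/(y_L + \sigma_i) \geq p$. By \eqref{eq:ratio} and $y_1 \geq 1$,
\begin{equation} \label{eq:lambda}
  \frac{L - \rho}{\rho} = \beta(i) \leq \frac{y_L}{y_1} \lambda \leq \lambda^2.
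\end{equation}
In particular, $\lambda > 1$ and $q > p$. Moreover, $\beta(i) < \lambda^2$ if $y_1 = y_L$. We show that every possible value $(k, j)$ of $(K, J)$ satisfies
\begin{equation} \label{eq:pointwise}
  \pi(k) - p + \frac{j - 2pg}{2 \lambda \rho} \geq 0,
\end{equation}
with strict inequality if $\rho \leq k < L$. Taking expectations then proves the lemma.

Let $d := |k - \rho|$. Since $0 \leq j \leq 2g$, we have $d \leq g$. Note also that
\[
  j - 2pg = (q - p) g - (k - \rho).
\]
If $k = \rho$, this number is positive, so \eqref{eq:pointwise} holds strictly.

If $k < \rho$, then $j - 2pg \geq 2qd$. Lemma~\ref{lem:chords} gives $\pi(k) \geq pk/\rho$, so the left-hand side of \eqref{eq:pointwise} is at least $-pd/\rho + qd/(\lambda \rho) = 0$.

If $k > \rho$, then $j - 2pg \geq -2pd$. Lemma~\ref{lem:chords} gives $1 - \pi(k) \leq q (L - k)/(L - \rho)$. Together with \eqref{eq:lambda}, this yields
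\[
  \pi(k) - p \geq \frac{qd}{L - \rho} \geq \frac{qd}{\lambda^2 \rho} = \frac{2pd}{2 \lambda \rho},
\]
which proves \eqref{eq:pointwise}. For $k < L$, the first inequality here is strict if $y_1 < y_L$, and the second is strict if $y_1 = y_L$.
\end{proof}

As a first application, an inequality of the form \eqref{eq:critical} passes from one index to the next.

\begin{corollary} \label{cor:propagate}
Let $L := t + 2i + 1 \leq n - 2$ and $\lambda \geq y_L$. If $\sigma_i \leq y_L \lambda$, then $\sigma_{i + 1} < y_{L + 2} \lambda$.
\end{corollary}

\begin{proof}
Give the elements of $[L + 2]$ the weights $y_1, \dots, y_L, y_L, y_L$, and choose an $(i + 2)$-subset $R$ with probability proportional to the product of its weights. Each of the last three elements lies in $R$ with the same probability, namely
\[
  \omega = \frac{1}{1 + \psi(y_L)}, \qquad \text{where} \quad
  \psi(x) := \frac{e_{i + 2}(L)/x + e_{i + 1}(L)}{e_{i + 1}(L) + x \, e_i(L)}.
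\]
Let $K := |R \cap [L]|$ and $J := |R \setminus [L]|$. Then $\EE \, \pi_L(K) = \omega$ and $\EE J = 2\omega$. Lemma~\ref{lem:balance} with $g = 1$ gives $\omega > 1/(1 + \lambda)$, that is, $\psi(y_L) < \lambda$. Since $\psi$ is decreasing, $\sigma_{i + 1} = y_{L + 1} \psi(y_{L + 1}) < y_{L + 2} \lambda$.
\end{proof}

\section{Mutations of intersecting families} \label{sec:mutations}

Here we derive the conditions that the two kinds of mutations impose on a maximum family. The constructions are those of \cite{AK97, AK99, Fil17, WF26}, arranged around hinges as in \cite{XZ26}. We include proofs, since we need the precise conditions for unequal biases.

\subsection{Compressed families and hinges}

A $t$-intersecting family is {\em maximum} if its measure is as large as possible. A maximum family is closed under taking supersets. We call a family {\em compressed} if it is closed under taking supersets and under replacing an element of a member by a smaller element outside that member.

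For $a < b$, the {\em $(a, b)$-shift} of a family replaces each member $A$ with $b \in A$ and $a \notin A$ by $(A \setminus \{b\}) \cup \{a\}$, unless this set is already a member. It preserves the $t$-intersecting property, see \cite{Fra87}, and it does not decrease the measure because $p_a \geq p_b$. Hence finitely many shifts turn any maximum family into a compressed maximum family.

The {\em extent} of a nonempty compressed $t$-intersecting family is the largest element that occurs in an inclusion-minimal member. If the extent is $s$, then the membership of a set $A$ depends only on $A \cap [s]$. A family is {\em $\ell$-symmetric} if it is invariant under all permutations of $[\ell]$.

\begin{definition}
Two members $A, B$ of a $t$-intersecting family form a {\em hinge on $[\ell]$} if $|A \cap B| = t$ and $A \cap B \subseteq [\ell] \subseteq A \cup B$.
\end{definition}

For a hinge on $[\ell]$, the two sets of gaps in $[\ell]$ are disjoint, and their sizes add up to $\ell - t$.

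\begin{lemma} \label{lem:hinge}
Let $\cA$ be a compressed $t$-intersecting family, and let $A, B \in \cA$ with $|A \cap B| = t$.
\begin{enumerate}
\item \label{itm:hinge-max} The sets $A, B$ form a hinge on $[\max(A \cap B)]$.
\item \label{itm:hinge-sym} If $\cA$ is $\ell$-symmetric and $\ell + 1 \notin A \cup B$, then $A, B$ form a hinge on $[\ell]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z := \max(A \cap B)$. For $a \notin A \cup B$, the set $(A \setminus \{z\}) \cup \{a\}$ meets $B$ in $t - 1$ elements, so it is not in $\cA$. Hence $a > z$, which proves \ref{itm:hinge-max}. In \ref{itm:hinge-sym}, it follows that $z \leq \ell$, and then symmetry excludes every $a \leq \ell$.
\end{proof}

\subsection{Outer mutations}

Let $\cA$ be a compressed maximum family of extent $s$. Its {\em boundary} is
\[
  \cH := \{ R \subseteq [s - 1] : [s] \setminus R \in \cA, \ [s - 1] \setminus R \notin \cA \},
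\]
which is nonempty by the definition of $s$. We call $R, R' \in \cH$ {\em partners} if $[s] \setminus R$ and $[s] \setminus R'$ share exactly $t$ elements. By Lemma~\ref{lem:hinge}\ref{itm:hinge-max}, these two sets then form a hinge on $[s]$, so $R \cap R' = \emptyset$ and $|R| + |R'| = s - t$. For $\cI \subseteq \cH$, let $w(\cI) := \sum_{R \in \cI} y^R$.

\begin{lemma} \label{lem:outer}
Let $\cI, \cJ \subseteq \cH$ be disjoint, and suppose that $\cJ$ contains all partners of all members of $\cI$. Then $y_s \, w(\cI) \leq w(\cJ)$.
\end{lemma}

\begin{proof}
Form the mutation $\cA'$ of $\cA$ by adding all sets $A$ with $A \cap [s] = [s - 1] \setminus R$ for some $R \in \cI$, and removing all sets $A$ with $A \cap [s] = [s] \setminus R$ for some $R \in \cJ$. Then
\[
  \mu(\cA') - \mu(\cA) = P_s \, (y_s \, w(\cI) - w(\cJ)),
\]
so it suffices to show that $\cA'$ is $t$-intersecting.

Let $R \in \cI$, $B \in \cA'$ and $R' := [s - 1] \setminus B$. We have to show that $[s - 1] \setminus (R \cup R')$ has at least $t$ elements. If $[s - 1] \setminus R' \in \cA$, this follows from $[s] \setminus R \in \cA$. Otherwise $R' \in \cH \setminus \cJ$, whether $B$ is old or new. Then $R'$ is not a partner of $R$, so $[s] \setminus (R \cup R')$ has at least $t + 1$ elements.
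\end{proof}

\begin{proposition} \label{prop:outer}
Assume that $y_s > 1$. Then the following statements hold.
\begin{enumerate}
\item \label{itm:outer-size} We have $s = t + 2h$ for an integer $h \geq 0$, and all members of $\cH$ have size $h$.
\item \label{itm:outer-degree} If $R \in \cH$ is chosen with probability proportional to $y^R$, then $\PP(a \in R) \leq p_s$ for every $a \in [s - 1]$. In particular, $y_s \leq \beta(h - 1)$ if $h \geq 1$.
\item \label{itm:outer-slide} For each $R \in \cH$, the $h$ largest elements of $[s - 1] \setminus R$ form a member of $\cH$. Moreover, the set of the $2h$ largest elements of $[s - 1]$ is a disjoint union of two members of $\cH$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every $R \in \cH$ has a partner, since otherwise Lemma~\ref{lem:outer} would fail for $\cI = \{R\}$ and $\cJ = \emptyset$.

\ref{itm:outer-size} Let $\cH_i$ consist of the members of $\cH$ of size $i$. If $i + j = s - t$ and $i \neq j$, then two opposite mutations give $y_s w(\cH_i) \leq w(\cH_j)$ and $y_s w(\cH_j) \leq w(\cH_i)$. As $y_s > 1$, both $\cH_i$ and $\cH_j$ are empty.

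\ref{itm:outer-degree} Let $\cI := \{ R \in \cH : a \in R \}$ and $\cJ := \cH \setminus \cI$. Partners are disjoint, so Lemma~\ref{lem:outer} applies and gives $(1 + y_s) w(\cI) \leq w(\cH)$. This is the first claim. Summing over $a$ gives $h (1 + y_s) \leq t + 2h - 1$, which is the second claim.

\ref{itm:outer-slide} Let $R, R'$ be partners, let $a \in R'$, and let $b \in [a + 1, s - 1] \setminus (R \cup R')$. Put $R'' := (R' \setminus \{a\}) \cup \{b\}$. Since $\cA$ is compressed, $[s] \setminus R'' \in \cA$. This set meets $[s] \setminus R$ in exactly $t$ elements, one of which is $s$. Hence $R'' \in \cH$, and $R''$ is a partner of $R$. The first claim follows by taking a partner of $R$ with the largest sum of elements, and the second by taking a pair of partners with the largest total sum.
\end{proof}

\subsection{Inner mutations}

Let $\cA$ be a compressed maximum family that is $\ell$-symmetric, where $1 \leq \ell \leq n - 2$. For $i \in [0, \ell - 1]$ and $T \subseteq [\ell + 2, n]$, let
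\begin{align*}
  \cU_i(T) & := \{ A \subseteq [n] : |[\ell] \setminus A| = i, \ \ell + 1 \notin A, \ A \cap [\ell + 2, n] = T \}, \\
  \cV_i(T) & := \{ A \subseteq [n] : |[\ell] \setminus A| = i + 1, \ \ell + 1 \in A, \ A \cap [\ell + 2, n] = T \}.
\end{align*}
Each of these families is contained in $\cA$ or disjoint from $\cA$. Their union is an orbit of the permutations of $[\ell + 1]$, and all other orbits consist of one set. Since $\cA$ is compressed, $\cV_i(T) \subseteq \cA$ implies $\cU_i(T) \subseteq \cA$. Thus the failure of $(\ell + 1)$-symmetry is recorded by the families
\[
  \cT_i^{\ell} := \{ T \subseteq [\ell + 2, n] : \cU_i(T) \subseteq \cA, \ \cV_i(T) \cap \cA = \emptyset \}.
\]
More precisely, if $\cT_i^{\ell} = \emptyset$, then the membership of a set with $i + 1$ gaps in $[\ell + 1]$ does not depend on the positions of these gaps. We put $\cT_i^{\ell} := \emptyset$ for $i < 0$.

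\begin{proposition} \label{prop:inner}
Assume that the extent of $\cA$ is less than $n$ and that $\cT_i^{\ell} \neq \emptyset$. Then $\ell \geq t$, and the following statements hold.
\begin{enumerate}
\item \label{itm:inner-off} If $\ell \neq t + 2i$, then $y_{\ell + 1} > \beta(\frac{\ell - t}{2})$.
\item \label{itm:inner-center} If $\ell = t + 2i$, then $\sigma_i \leq y_{\ell + 1} y_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $j := \ell - t - i$. If $i \neq j$, let $\cI := \cT_i^{\ell}$ and $\cJ := \cT_j^{\ell}$. If $i = j$, let $\cI := \{ T \in \cT_i^{\ell} : n \in T \}$ and $\cJ := \cT_i^{\ell} \setminus \cI$. We claim that the mutation
\[
  \cA' := \Big( \cA \setminus \bigcup_{T \in \cJ} \cU_j(T) \Big) \cup \bigcup_{T \in \cI} \cV_i(T)
\]
is $t$-intersecting. Suppose that $|A \cap B| < t$, where $A \in \cV_i(T)$ with $T \in \cI$, and $B \in \cA'$. Take $a \in [\ell] \setminus A$, and let $\tilde{A} := (A \setminus \{\ell + 1\}) \cup \{a\}$. Then $\tilde{A} \in \cU_i(T) \subseteq \cA$.

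Assume first that $B \in \cA$. Then $|\tilde{A} \cap B| \geq t$, which forces $|\tilde{A} \cap B| = t$, $a \in B$ and $\ell + 1 \notin B$. By Lemma~\ref{lem:hinge}\ref{itm:hinge-sym}, the sets $\tilde{A}, B$ form a hinge on $[\ell]$. Hence $B \in \cU_j(T')$ for some $T'$ disjoint from $T$. The set $(B \setminus \{a\}) \cup \{\ell + 1\} \in \cV_j(T')$ meets $\tilde{A}$ in $t - 1$ elements, so $T' \in \cT_j^{\ell}$. If $i = j$, then moreover $n \notin T'$. In both cases $T' \in \cJ$, which contradicts $B \in \cA'$.

Assume now that $B \in \cV_i(T')$ with $T' \in \cI$, and define $\tilde{B} \in \cU_i(T')$ in the same way as $\tilde{A}$. Then $|\tilde{A} \cap \tilde{B}| \leq |A \cap B| - 1 + 2 \leq t$, so $\tilde{A}, \tilde{B}$ form a hinge on $[\ell]$. Hence $i = j$ and $T \cap T' = \emptyset$, which contradicts the choice of $\cI$. The claim is proved.

Let $\nu$ be the product measure on the subsets of $[\ell + 2, n]$, and write $e_k := e_k(\ell)$. Then $\mu(\cV_i(T)) = P_{\ell + 1} e_{i + 1} \nu(T)$ and $\mu(\cU_j(T)) = P_{\ell + 1} y_{\ell + 1} e_j \nu(T)$. Since $\cA$ is maximum,
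\begin{equation} \label{eq:inner}
  e_{i + 1} \, \nu(\cI) \leq y_{\ell + 1} \, e_j \, \nu(\cJ).
\end{equation}

If $i \neq j$, then \eqref{eq:inner} shows that $\cT_j^{\ell} \neq \emptyset$, so $j \geq 0$ and $\ell \geq t$. The opposite mutation gives \eqref{eq:inner} with $i$ and $j$ exchanged. Multiplying the two inequalities and using \eqref{eq:ratio}, we get
\[
  y_{\ell + 1}^2 \geq \frac{e_{i + 1} e_{j + 1}}{e_i e_j} \geq \frac{(\ell - i)(\ell - j)}{(i + 1)(j + 1)} = \beta(i) \beta(j) > \beta\Big(\frac{\ell - t}{2}\Big)^2.
\]

If $i = j$, then $\nu(\cJ) = y_n \, \nu(\cI) > 0$, because membership in $\cA$ does not depend on the element $n$. Hence \eqref{eq:inner} gives $\sigma_i \leq y_{\ell + 1} y_n$.
\end{proof}

\section{Saturated biases} \label{sec:saturated}

We now single out the biases for which the conditions of Section~\ref{sec:mutations} leave only Frankl families. We first show that arbitrary biases can be raised to such biases, and then determine the compressed maximum families for them.

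\begin{definition} \label{def:saturated}
Let $r \geq 0$ and $u := t + 2r$. Biases $\frac12 \geq p_1 \geq \dots \geq p_n > 0$ are {\em $r$-saturated} if $n \geq u + 2$ and there is a real number $\lambda > 1$ such that
\begin{enumerate}
\item \label{itm:sat-tail} $y_a = \lambda$ for all $a \geq u + 2$, and $n > t + \frac{2(t - 1)}{\lambda - 1}$,
\item \label{itm:sat-stop} $\sigma_r \leq y_{u + 1} \lambda$,
\item \label{itm:sat-grow} $\sigma_i > y_{t + 2i + 1} \lambda$ for all $i < r$.
\end{enumerate}
\end{definition}

\subsection{Raising the biases}

\begin{proposition} \label{prop:saturate}
Let $\bp$ be as in Theorem~\ref{thm:main}, with critical index $r$. Then there are $N \geq n$ and $r$-saturated biases $\bp' = (p_1', \dots, p_N')$ such that $p_a' = p_a$ for $a \leq t + 2r$, and $p_a' \geq p_a$ for $a \leq n$.
\end{proposition}

\begin{proof}
Let $u := t + 2r \leq n$, and put $y_a := \infty$ for $a > n$. Let $\lambda$ be the least real number such that
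\[
  \lambda \geq y_u \quad \text{and} \quad \min\{y_{u + 1}, \lambda\} \cdot \lambda \geq \sigma_r.
\]
At least one of these two inequalities is an equality. We have $\lambda \leq y_{u + 2}$ by the definition of $r$, and $\lambda > 1$ since $\lambda^2 \geq \sigma_r \geq \beta(r)$. Take $N$ large, and define $\bp'$ by $y_a' := \min\{y_a, \lambda\}$ for $a \in [N]$. The numbers $y_1, \dots, y_u$ and $\sigma_0, \dots, \sigma_r$ are unchanged, and conditions \ref{itm:sat-tail} and \ref{itm:sat-stop} of Definition~\ref{def:saturated} hold.

Suppose that \ref{itm:sat-grow} fails for some $i < r$. Applying Corollary~\ref{cor:propagate} repeatedly to $\bp'$, we obtain
\[
  \sigma_{r - 1} \leq y_{u - 1} \lambda \quad \text{and} \quad \sigma_r < y_{u + 1}' \lambda.
\]
The second inequality forces $\lambda = y_u$. The first one then contradicts the minimality of $r$.
\end{proof}

\subsection{Maximum families for saturated biases}

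\begin{theorem} \label{thm:saturated}
Let $\bp$ be $r$-saturated. Then every compressed maximum family is $\cF_r$ or $\cF_{r + 1}$, and the maximum measure is $\mu(\cF_r)$.
\end{theorem}

\begin{proof}
By \eqref{eq:difference} and Definition~\ref{def:saturated}\ref{itm:sat-stop}, we have $\mu(\cF_{r + 1}) \leq \mu(\cF_r)$, so it suffices to prove the first statement. Let $\cA$ be a compressed maximum family of extent $s$, and let $u := t + 2r$. If $s \geq u + 2$, then $y_s = \lambda > 1$, and Proposition~\ref{prop:outer} gives $s = t + 2h$ with $\lambda \leq \beta(h - 1)$, that is, $h \leq \frac{t - 1}{\lambda - 1}$. Hence $s < n$ in all cases, and Proposition~\ref{prop:inner} is available.

\medskip
\noindent{\em Step 1: symmetry on $[u - 1]$.}
Every family is $1$-symmetric. Suppose that $\cA$ is $\ell$-symmetric with $\ell \leq u - 2$, and that $\cT_i^{\ell} \neq \emptyset$. Then $\ell \geq t$, so $r \geq 1$. By Definition~\ref{def:saturated}\ref{itm:sat-grow} and \eqref{eq:ratio}, we have $y_{u - 1} \lambda < \sigma_{r - 1} \leq y_{u - 2} \beta(r - 1)$. Thus
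\[
  y_{\ell + 1} \leq \lambda < \beta(r - 1) \leq \beta\Big(\frac{\ell - t}{2}\Big),
\]
which rules out case \ref{itm:inner-off} of Proposition~\ref{prop:inner}. Case \ref{itm:inner-center} is ruled out by Definition~\ref{def:saturated}\ref{itm:sat-grow}, since $y_n = \lambda$. By induction, $\cA$ is $(u - 1)$-symmetric.

Assume that $s \leq u$. If some member of $\cA$ had more than $r$ gaps in $[u]$, then $\cA$ would contain $[t + r - 1]$, as it is compressed, and $[r + 1, u - 1]$, by symmetry. These two sets share only $t - 1$ elements. Hence $\cA \subseteq \cF_r$, and so $\cA = \cF_r$. From now on, let $s \geq u + 1$.

\medskip
\noindent{\em Step 2: symmetry on $[u]$ and near symmetry on $[u + 1]$.}
We claim that $y_{u + 1} \leq \beta(r)$. This is clear if $y_s = 1$. Otherwise, Proposition~\ref{prop:outer} gives $s = t + 2h$ with $h \geq r + 1$, and $y_{u + 1} \leq y_s \leq \beta(h - 1) \leq \beta(r)$. Applying Proposition~\ref{prop:inner} first with $\ell = u - 1$ and then with $\ell = u$, we conclude that
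\begin{equation} \label{eq:near}
  \cA \text{ is $u$-symmetric, and } \cT_i^{u} = \emptyset \text{ for all } i \neq r.
\end{equation}

Assume that $s = u + 1$. A member with more than $r$ gaps in $[u]$ would give the members $[t + r - 1] \cup \{s\}$ and $[r + 2, u] \cup \{s\}$, which share $t - 1$ elements. Hence $\cA = \cF_r$, contrary to $s = u + 1$.

Therefore $s \geq u + 2$ and $y_s = \lambda$. By Proposition~\ref{prop:outer}\ref{itm:outer-size}, we can write
\[
  s = u + 2 + 2g, \qquad L := u + 1, \qquad \rho := r + 1, \qquad M := [L + 1, s - 1],
\]
where $g \geq 0$ and $|M| = 2g$, and all members of the boundary $\cH$ have size $\rho + g$. Choose $R \in \cH$ with probability proportional to $y^R$, and let $p := 1/(1 + \lambda)$. By Proposition~\ref{prop:outer}\ref{itm:outer-degree},
\begin{equation} \label{eq:degrees}
  \PP(L \in R) \leq p \quad \text{and} \quad \EE \, |R \cap M| \leq 2pg.
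\end{equation}

Assume that $g = 0$. By \eqref{eq:degrees}, some member of $\cH$ is contained in $[u]$. By symmetry, $[r + 1] \in \cH$, that is, $[r + 2, u + 2] \in \cA$. Consequently $[t + r] \notin \cA$. As $\cA$ is compressed and has extent $u + 2$, these two facts give $\cA = \cF_{r + 1}$.

\medskip
\noindent{\em Step 3: the case $g \geq 1$ is impossible.}
Let $K := |R \cap [L]|$ and $J := |R \cap M|$, so that $K + J = \rho + g$. We claim that every possible value $k$ of $K$ satisfies
\begin{equation} \label{eq:conditional}
  \PP(L \in R \mid K = k) \geq \pi_L(k).
\end{equation}
If $k \neq \rho$, then by \eqref{eq:near} the members of $\cH$ with $k$ elements in $[L]$ form a family that is invariant under all permutations of $[L]$. Hence \eqref{eq:conditional} holds with equality.

Let $k = \rho$. For a $g$-subset $T$ of $M$, consider the families
\begin{align*}
  \mathcal{O}_0(T) & := \{ S \cup T : S \subseteq [u], \ |S| = r + 1 \}, \\
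  \mathcal{O}_1(T) & := \{ S \cup \{L\} \cup T : S \subseteq [u], \ |S| = r \}.
\end{align*}
Each of them is contained in $\cH$ or disjoint from $\cH$, since $\cA$ is $u$-symmetric. All elements of $M$ have weight $\lambda$, so the total weights of the two families are $\lambda^g e_{r + 1}(u)$ and $\lambda^g y_L e_r(u)$, whatever $T$ is. For $c \in \{0, 1\}$, let $n_c$ be the number of sets $T$ with $\mathcal{O}_c(T) \subseteq \cH$. If $\mathcal{O}_0(T) \subseteq \cH$, then the first part of Proposition~\ref{prop:outer}\ref{itm:outer-slide} gives a member of $\cH$ in $\mathcal{O}_1(M \setminus T)$. Hence $n_1 \geq n_0$, and
\[
  \PP(L \in R \mid K = \rho) = \frac{n_1 y_L e_r(u)}{n_1 y_L e_r(u) + n_0 e_{r + 1}(u)} \geq \frac{y_L}{y_L + \sigma_r} = \pi_L(\rho).
\]
This proves \eqref{eq:conditional}.

By the second part of Proposition~\ref{prop:outer}\ref{itm:outer-slide}, there are two disjoint members of $\cH$ whose union contains $M$. Together they have $2\rho$ elements in $[L]$, so one of them has between $\rho$ and $2\rho$ elements there. Since $2\rho < t + 2r + 1 = L$, we get $\PP(\rho \leq K < L) > 0$. By Definition~\ref{def:saturated}\ref{itm:sat-stop}, Lemma~\ref{lem:balance} applies with $i = r$. But \eqref{eq:degrees} and \eqref{eq:conditional} give $\EE \, \pi_L(K) \leq p$ and $\EE J \leq 2pg$, which contradicts that lemma.
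\end{proof}

\section{Proofs of the main theorems} \label{sec:proof}

It remains to return from saturated biases to the given ones, and to undo the shifts. For the second task, we use a known connectivity argument, see \cite{AK97, LST17} for sets and \cite{PT15} for words. Recall that the {\em Kneser graph} joins two $h$-subsets of a set when they are disjoint. If the ground set has at least $2h + 1$ elements, this graph is connected and not bipartite. For $h = 0$, we regard it as one vertex with a loop.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cA$ be a maximum family, and let $\cG$ be a compressed maximum family obtained from it by shifts. Take $\bp'$ from Proposition~\ref{prop:saturate}, and let $\cG' := \{ A \subseteq [N] : A \cap [n] \in \cG \}$. This family is compressed and $t$-intersecting. Raising biases does not decrease the measure of a family that is closed under taking supersets. Hence Theorem~\ref{thm:saturated} gives
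\[
  \mu_{\bp}(\cF_r) \leq \mu_{\bp}(\cG) \leq \mu_{\bp'}(\cG') \leq \mu_{\bp'}(\cF_r) = \mu_{\bp}(\cF_r).
\]
This proves the bound. It also shows that $\cG'$ is maximum for $\bp'$, so $\cG = \cF_h$ with $h \in \{r, r + 1\}$ and $t + 2h \leq n$. By \eqref{eq:difference}, the family $\cF_{r + 1}$ is maximum exactly when $\bp$ has a tie.

For a set $S$ of size $t + 2h$, let $\cF(S)$ be the family of sets with at most $h$ gaps in $S$. We show that a maximum family $\mathcal{D}$ whose $(a, b)$-shift is $\cF(S)$ has the same form. For $C \subseteq [n] \setminus \{a, b\}$, the shift preserves the membership of $C$ and of $C \cup \{a, b\}$, as well as the number of members among $C \cup \{a\}$ and $C \cup \{b\}$. If $S$ contains both or neither of $a$ and $b$, then this number is never $1$, and $\mathcal{D} = \cF(S)$. Otherwise $a \in S$ and $b \notin S$, since $\cF(S)$ is fixed by the shift.

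In this case, the number is $1$ exactly when $C$ has $h$ gaps in $S \setminus \{a\}$. Color such a set $C$ by the element $c \in \{a, b\}$ with $C \cup \{c\} \in \mathcal{D}$. Since $\mathcal{D}$ is closed under taking supersets, $C$ has the same color as $C \cap S$. Two such subsets of $S \setminus \{a\}$ with disjoint sets of gaps share $t - 1$ elements, so they have the same color. As $|S| - 1 \geq 2h + 1$, the Kneser graph is connected and the color is constant. Thus $\mathcal{D}$ is $\cF(S)$ or $\cF((S \setminus \{a\}) \cup \{b\})$.

It follows that $\cA = \cF(S)$ for some $S$ of size $t + 2h$. The measure of $\cF(S)$ is a symmetric and strictly increasing function of the biases in $S$. Since it equals $\mu(\cF_h)$, these biases are $p_1, \dots, p_{t + 2h}$. Hence a permutation that preserves $\bp$ maps $\cA$ to $\cF_h$.
\end{proof}

The passage from sets to words uses the shift of Frankl--F\"uredi \cite{FF80}.

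\begin{proof}[Proof of Theorem~\ref{thm:words}]
Let $\cC$ be a $t$-intersecting set of words of maximum size. For a position $a$ and a symbol $c \neq 1$, the {\em $(a, c)$-shift} changes the entry $c$ in position $a$ of a word to $1$, unless the resulting word is already in the set. It preserves the size. It also preserves the $t$-intersecting property. Indeed, two words $x, x'$ can lose an agreement only if both have the entry $c$ in position $a$ and just one of them, say $x$, is changed. Then the altered copy of $x'$ is in the original set, and it agrees with $x$ as often as the altered copy of $x$ agrees with $x'$.

After finitely many shifts, we reach a set $\cC'$ that is closed under changing any entry to $1$. Let $\cA$ consist of the sets $\{ a : x_a = 1 \}$ with $x \in \cC'$. Given $x, x' \in \cC'$, change to $1$ all entries of $x$ with $x_a = x_a' \neq 1$. The resulting word is in $\cC'$, and it agrees with $x'$ only where $x_a = x_a' = 1$. Hence $\cA$ is $t$-intersecting, and Theorem~\ref{thm:main} gives
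\[
  |\cC| = |\cC'| \leq m_1 \cdots m_n \, \mu(\cA) \leq m_1 \cdots m_n \, \mu(\cF_r) = |\cB_r|.
\]
Since $\cB_r$ is $t$-intersecting, equality holds throughout. After permuting positions with equal alphabets, we therefore have $\cC' = \cB_h$, where $h = r$, or $\bp$ has a tie and $h = r + 1$. Conversely, these sets attain the bound.

Let $S := [t + 2h]$. At most one position outside $S$ is binary. Otherwise $y_1 = \dots = y_{t + 2r + 2} = 1$ and $\sigma_r = \beta(r) > 1$, contrary to \eqref{eq:critical}. For a word $v$ on $S$, let $\cB(v)$ be the set of words that differ from $v$ in at most $h$ positions of $S$. It remains to show that a $t$-intersecting set $\mathcal{D}$ whose $(a, c)$-shift is $\cB(v)$ has the same form.

If $a \notin S$ or $v_a \notin \{1, c\}$, then $\cB(v)$ is invariant under exchanging $1$ and $c$ in position $a$, and $\mathcal{D} = \cB(v)$. Otherwise $a \in S$ and $v_a = 1$, since $\cB(v)$ is fixed by the shift. Let $W$ be the set of words on $[n] \setminus \{a\}$ that differ from $v$ in exactly $h$ positions of $S \setminus \{a\}$. For each $x \in W$, exactly one of the symbols $1$ and $c$ extends $x$ to a word of $\mathcal{D}$, and we color $x$ by this symbol. Apart from these extensions, $\mathcal{D}$ and $\cB(v)$ coincide.

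Join $x, x' \in W$ if they differ from $v$ on disjoint subsets of $S \setminus \{a\}$ and differ from each other in every position outside $S$. Adjacent words agree in $t - 1$ positions, so they have the same color. This graph is the tensor product of a blow-up of the Kneser graph on $S \setminus \{a\}$ and the complete graphs on $[m_b]$ for $b \notin S$. All factors are connected, and at most one is bipartite. By Weichsel's theorem \cite{Wei62}, such a product is connected. Hence the color is constant, and $\mathcal{D}$ is $\cB(v)$ or $\cB(v')$, where $v'$ is obtained from $v$ by changing $v_a$ to $c$.
\end{proof}

Finally, we treat the large biases allowed in Corollary~\ref{cor:star}.

\begin{proof}[Proof of Corollary~\ref{cor:star}]
Fix $\cA$, and consider the ratio $\mu_{\bp}(\cA)/(p_1 \cdots p_t)$. For each $a \leq t$, it is an affine function of $y_a$ with nonnegative coefficients, so it does not decrease when $p_a$ is lowered. If $p_{t + 1} \leq \frac12$, we lower each $p_a$ to $\min\{p_a, \frac12\}$. The new biases have critical index $0$, and the ratio is at most $1$ by Theorem~\ref{thm:main}.

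If $x := p_{t + 1} > \frac12$, we lower $p_1, \dots, p_t$ to $x$. Grouping the members of $\cA$ by their number of gaps in $[t + 1]$, we can write the ratio as
\[
  G(x) = \sum_{k = 0}^{t + 1} c_k \, x^{1 - k} (1 - x)^k,
\]
where the coefficients $c_k \geq 0$ do not depend on $x$, and $c_0 \leq 1$. Each term is convex on $(0, 1]$. We have $G(1) = c_0 \leq 1$, and $G(\frac12) \leq 1$ by the first case. Hence $G(x) \leq 1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK97} R. Ahlswede and L. H. Khachatrian, The complete intersection theorem for systems of finite sets, {\em European J. Combin.} 18 (1997), 125--136.

\bibitem{AK98} R. Ahlswede and L. H. Khachatrian, The diametric theorem in Hamming spaces---optimal anticodes, {\em Adv. in Appl. Math.} 20 (1998), 429--449.

\bibitem{AK99} R. Ahlswede and L. H. Khachatrian, A pushing-pulling method: new proofs of intersection theorems, {\em Combinatorica} 19 (1999), 1--15.

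\bibitem{Ber74} C. Berge, Nombres de coloration de l'hypergraphe $h$-parti complet, in {\em Hypergraph Seminar}, Lecture Notes in Math. 411, Springer, 1974, 13--20.

\bibitem{BE00} C. Bey and K. Engel, Old and new results for the weighted $t$-intersection problem via AK-methods, in {\em Numbers, Information and Complexity}, Kluwer, 2000, 45--74.

\bibitem{Fil17} Y. Filmus, The weighted complete intersection theorem, {\em J. Combin. Theory Ser. A} 151 (2017), 84--101.

\bibitem{FFFLO86} P. C. Fishburn, P. Frankl, D. Freed, J. C. Lagarias and A. M. Odlyzko, Probabilities for intersecting systems and random subsets of finite sets, {\em SIAM J. Algebraic Discrete Methods} 7 (1986), 73--79.

\bibitem{Fra87} P. Frankl, The shifting technique in extremal set theory, in {\em Surveys in Combinatorics 1987}, Cambridge University Press, 1987, 81--110.

\bibitem{FF80} P. Frankl and Z. F\"uredi, The Erd\H{o}s--Ko--Rado theorem for integer sequences, {\em SIAM J. Algebraic Discrete Methods} 1 (1980), 376--381.

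\bibitem{FT99} P. Frankl and N. Tokushige, The Erd\H{o}s--Ko--Rado theorem for integer sequences, {\em Combinatorica} 19 (1999), 55--63.

\bibitem{Kat64} G. O. H. Katona, Intersection theorems for systems of finite sets, {\em Acta Math. Acad. Sci. Hungar.} 15 (1964), 329--337.

\bibitem{Kle66} D. J. Kleitman, On a combinatorial conjecture of Erd\H{o}s, {\em J. Combin. Theory} 1 (1966), 209--214.

\bibitem{LST17} S. J. Lee, M. Siggers and N. Tokushige, Towards extending the Ahlswede--Khachatrian theorem to cross $t$-intersecting families, arXiv:1509.02249.

\bibitem{PT15} J. Pach and G. Tardos, Cross-intersecting families of vectors, {\em Graphs Combin.} 31 (2015), 477--495.

\bibitem{STT17} S. Suda, H. Tanaka and N. Tokushige, A semidefinite programming approach to a cross-intersection problem with measures, {\em Math. Program.} 166 (2017), 113--130.

\bibitem{Tok22} N. Tokushige, Application of hypergraph Hoffman's bound to intersecting families, arXiv:2112.07965.

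\bibitem{Wei62} P. M. Weichsel, The Kronecker product of graphs, {\em Proc. Amer. Math. Soc.} 13 (1962), 47--52.

\bibitem{WF26} Y. Wu and L. Feng, The Suda--Tanaka--Tokushige conjecture for $\mathbf{p}$-biased intersecting families, arXiv:2606.26521.

\bibitem{XZ26} Z. Xiang and H. Zhang, Sizes of cross-intersecting families, arXiv:2610.38328.

\end{thebibliography}

\end{document}
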